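\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\BR}{BR}
\DeclareMathOperator{\mmse}{mmse}
\newcommand{\cS}{\mathcal{S}}

\title{Universal Optimality of a General Class of Shrinkage Priors and the Exact Minimax Risk under Arbitrary Sparsity Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shrinkage priors are known to attain the minimax $l_2$ risk for a nearly black normal mean vector. Other forms of sparsity have been studied one at a time. We give a single theory for all solid parameter sets, that is, sets closed under reducing the moduli of the coordinates. Fix a polynomially tailed law for the local scales, such as that of the horseshoe, and let the global scale take one of two values at each coordinate, in a dependent way. We prove that every estimator is matched by a prior of this kind. At every $\theta_0$, the posterior mean squared error is at most $1+\delta$ times the maximal risk of the estimator over the centred hyperrectangle with corner $\theta_0$, plus a dimension-free multiple of $1+\sum_i\min(\theta_{0i}^2,1)$. We also identify the minimax risk over an arbitrary solid set with an optimal two-part description length. The two agree up to universal constants in all cases, and up to a factor $1+o(1)$ whenever the minimax risk is of larger order than the remainder above. In particular, if the support is confined to any family $\cS$ of sets of size $p$, the minimax risk is $(2+o(1))\log|\cS|$ as $p^{-1}\log|\cS|\to\infty$. The same value is attainable in linear regression with any design, and is optimal for nearly isometric designs. The main step is a converse to the oracle inequalities of model selection: Kraft's inequality is necessary, as well as sufficient, for a collection of sparse risk bounds to be attainable.
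\end{abstract}

\section{Introduction}

A sparse vector is hard to estimate mainly because the positions of its large entries are unknown. For a normal mean vector with $n$ coordinates, at most $p_n=o(n)$ of them non-zero, \citet{DJHS} showed that the minimax quadratic risk is asymptotic to $2p_n\log(n/p_n)$. Knowledge of the positions would reduce it to $p_n$. This result is the usual benchmark for sparse Bayesian procedures. Two-groups priors, which mix a point mass with a heavy tailed density, attain its order \citep{JS,CV}.

One-group priors, of which the horseshoe of \citet{CPS} is the best known, are continuous scale mixtures of normals with one global scale and many local ones. \citet{PKV} established the minimax rate for the horseshoe and asked which of its features are responsible. \citet{GC14} showed that a large class of polynomially tailed priors does equally well. Subsequent work has given more general conditions \citep{PSS}, the exact constant \citep{GC17,Song}, adaptation to unknown $p_n$ \citep{PSV,Song,PC}, and results for unknown variances \citep{BG}.

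In all of this work the coordinates are exchangeable. In applications, the non-zero effects often come in groups, follow a tree or a graph, or obey heredity constraints, and their sizes may be restricted too. Priors with dependent scales have been designed for such problems; see, for example, \citet{GB} and \citet{KMR}. Two basic questions then arise. What replaces $2p_n\log(n/p_n)$ as the benchmark? And can a shrinkage prior always reach it?

The natural setting is that of solid orthosymmetric sets. It includes all constraints on the support, strong and weak $l_r$ balls, Besov bodies, and arbitrary unions and intersections of these. \citet{DLM} determined the order of the minimax risk when such a set is quadratically convex, a condition that rules out nearly black classes. Without that condition, thresholding is optimal up to a factor $\log n$ \citep{Don,DJa}, but this factor is precisely the price of sparsity that one wants to know. Local metric entropy gives the order of the risk for convex sets \citep{Ney}, though neither its constant nor the optimality of a sparse procedure. Exact constants have been found for particular classes, notably $l_r$ balls \citep{DJb,ABDJ}.

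General upper bounds come from model selection. If supports are assigned code lengths satisfying Kraft's inequality, the risk can be bounded in terms of approximation error, dimension and code length \citep{BC,BM,LB,HZM}. \citet{GVZ} obtained bounds of this type for posterior distributions. Whether such a bound is optimal has had to be checked by a separate lower bound in each example.

We prove that, for a suitable code, it always is. Every estimator determines a code whose oracle bound is essentially no larger than the maximal risk of that estimator, simultaneously over all solid sets. Every code in turn determines a global-local prior whose posterior meets the oracle bound. Both statements have leading constant arbitrarily close to one. Together they answer the two questions above. To our knowledge, the converse statement is new even if constants are ignored.

The difficulty in the converse is that an arbitrary family of supports has no symmetry from which to build a least favourable prior. Giving all non-zero entries the same size does not work in general. We choose the squared sizes by averaging the chain rule for information over many orderings of the support. This is an approximate, pointwise version of the greedy construction for polymatroids \citep{Edm}, whose connection with entropy is due to \citet{Fuj}. The resulting prior is spread in a weighted form of the sense used by \citet{FKNP}. We show that it cannot be estimated by combining a likelihood ratio bound with the identity of \citet{GSV}, a route taken by \citet{NZ} for all-or-nothing phenomena.

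Section 2 introduces the model and the priors. Section 3 states the results and gives examples, and Section 4 discusses their scope. The Appendix contains the proofs.

\subsection*{Notations and Definitions}

We write $[n]=\{1,\dots,n\}$, $\|\cdot\|$ for the Euclidean norm and $\phi$ for the standard normal density. The restriction of $\theta$ to $S\subset[n]$ is $\theta_S$. The relation $A_n\sim B_n$ means $A_n/B_n\to1$, and $A\asymp B$ means that each side is at most a universal constant times the other. Unnumbered constants $c,C$ may change between occurrences, and never depend on $n$.

\begin{definition}
Write $u\preceq\theta$ if $|u_i|\le|\theta_i|$ for all $i$. A non-empty set $\Theta\subset\mathbb{R}^n$ is \emph{solid} if $\theta\in\Theta$ and $u\preceq\theta$ imply $u\in\Theta$.
\end{definition}

Solid sets are orthosymmetric. They need not be convex, bounded or permutation invariant.

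\section{A General Class of Structured Shrinkage Priors}

We observe $X=\theta_0+\epsilon$, where $\epsilon\sim N_n(0,I_n)$. The minimax risk over $\Theta$, and the risk envelope of an estimator $\hat\theta$, are
\[
R(\Theta)=\inf_{\hat\theta}\sup_{\theta_0\in\Theta}E_{\theta_0}\|\hat\theta-\theta_0\|^2,
\qquad
\bar R(\hat\theta,\theta)=\sup_{u\preceq\theta}E_u\|\hat\theta-u\|^2 .
\]
Over any solid set, the risk and its envelope have the same supremum. The ideal keep-or-kill risk of \citet{DJa} is
\[
d(\theta)=\sum_{i=1}^n\min(\theta_i^2,1),\qquad d(\Theta)=\sup_{\theta\in\Theta}d(\theta).
\]
Note that $d(\theta)$ is at most the number of non-zero entries of $\theta$.

\begin{definition}
A \emph{code} is a probability distribution $\pi$ on the subsets of $[n]$. The \emph{description length} of $\theta$ under $\pi$, and that of a set $\Theta$, are
\begin{equation}\label{J}
J_\pi(\theta)=\min_{S\subset[n]}\Big\{\|\theta_{S^c}\|^2+|S|+2\log\frac1{\pi(S)}\Big\},
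\qquad
J(\Theta)=\inf_\pi\sup_{\theta\in\Theta}J_\pi(\theta).
\end{equation}
\end{definition}

This is a version of the index of resolvability of \citet{BC}. Clearly $J_\pi(\theta)\ge d(\theta)$.

Our local variances $\lambda_1^2,\dots,\lambda_n^2$ are independent, with a density of the form
\begin{equation}\label{local}
f(t)=t^{-a-1}L(t),\qquad a>0,\quad \sup_{t>0}L(t)<\infty,\quad \liminf_{t\to\infty}L(t)>0 .
\end{equation}
This covers the class of \citet{GC14}, and hence the horseshoe, the three parameter beta normal mixtures and the generalized double Pareto priors. Independently of the $\lambda_i$ we draw a set $T\subset[n]$ with probability proportional to a weight $w(T)$. Given these, the coordinates are independent with
\begin{equation}\label{prior}
\theta_i\sim N(0,\lambda_i^2\tau_i^2),\qquad
\tau_i=\begin{cases}1,& i\in T,\\ \tau,& i\notin T.\end{cases}
\end{equation}
For $\tau>0$ this is a continuous global-local prior. For $\tau=0$ it is a two-groups prior.

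The weights are built from a code $\pi$. Draw $S$ from $\pi$, and let $S'$ contain each index independently with probability $1/(n+1)$, independently of $S$. With $S^+=S\cup S'$, put
\begin{equation}\label{weights}
Q(T)=E\big[e^{-|S^+|/2}\,1\{T\subset S^+\}\big],\qquad w(T)=b^{|T|}Q(T)^{1+\gamma},
\end{equation}
where $b,\gamma>0$ are small constants. Thus a set is weighted by its probability of being \emph{contained} in a plausible support. This lets the posterior retain part of a support without also retaining coordinates that carry only noise. We denote the posterior by $\Pi(\cdot\,|X)$ and its mean by $\hat\theta_\Pi$.

\section{Theoretical Results}

Theorem \ref{upper} bounds the posterior loss by the description length. Theorem \ref{lower} is a lower bound on Bayes risks, from which we derive the main result, Theorem \ref{main}. Theorems \ref{formula} and \ref{kraft} give the consequences for minimax and adaptive estimation, and Theorem \ref{reg} concerns regression. A density $f$ satisfying (\ref{local}) is fixed throughout.

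\begin{thm}\label{upper}
Let $\delta\in(0,1)$ and $\gamma=\delta/8$. There are positive constants $b,c,\kappa,C$, depending only on $f$ and $\delta$, with the following property. For every $n$, every code $\pi$ and every $0\le\tau\le cn^{-2-2/a}$, the prior (\ref{prior})--(\ref{weights}) satisfies, for all $\theta_0\in\mathbb{R}^n$,
\begin{equation}\label{expo}
E_{\theta_0}\int e^{\kappa\|\theta-\theta_0\|^2}\,d\Pi(\theta|X)\le e^{\kappa r(\theta_0)},
\end{equation}
with $r(\theta_0)=(1+\delta)J_\pi(\theta_0)+C\{1+d(\theta_0)\}$.
\end{thm}
\begin{proof} Given in the Appendix. \end{proof}

By the inequalities of Jensen and Markov, (\ref{expo}) controls the Bayes estimate, the total posterior variance and the contraction radius:
\begin{align}
E_{\theta_0}\|\hat\theta_\Pi-\theta_0\|^2+E_{\theta_0}\sum_{i=1}^n \mathrm{Var}(\theta_i|X)&\le r(\theta_0),\label{mse}\\
E_{\theta_0}\Pi\big(\|\theta-\theta_0\|^2>r(\theta_0)+x\,\big|\,X\big)&\le e^{-\kappa x},\qquad x>0.\label{contr}
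\end{align}

We next turn to lower bounds. For a random vector $u$, let $\BR(u)=E\|u-E(u\,|\,u+Z)\|^2$ be its Bayes risk, where $Z$ is an independent standard normal vector. No structure is assumed for the random support in the following theorem.

\begin{thm}\label{lower}
Let $\theta$ be a random vector taking finitely many values, whose support $V$ always has $p\ge1$ elements. Put $q(B)=P(B\subset V)$ and
\[
\Lambda(\theta)=\min_{B\subset V}\Big\{\|\theta_{B^c}\|^2+2\log\frac1{q(B)}\Big\}.
\]
For every integer $m\ge2$ there is a finitely valued random vector $u$, coupled with $\theta$ so that $u\preceq\theta$, for which
\[
\BR(u)\ge(1-1/m)^3\,E\Lambda(\theta)-3m^3p .
\]
\end{thm}
\begin{proof} Given in the Appendix. \end{proof}

When the non-zero entries of $\theta$ are large enough, $E\Lambda(\theta)$ is twice the Shannon entropy of $V$. So any random support can be given amplitudes that turn twice its entropy into estimation error, apart from the stated losses. Convex duality converts this average statement into one that holds at every parameter value.

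\begin{thm}\label{main}
Let $\delta\in(0,1)$. For every $n$ and every estimator $\hat\theta$ the following hold.
\begin{enumerate}
\item[(a)] There is a code $\pi$ such that, for all $\theta_0\in\mathbb{R}^n$,
\[
J_\pi(\theta_0)\le(1+\delta)\bar R(\hat\theta,\theta_0)+C\{1+d(\theta_0)\},
\]
where $C$ depends only on $\delta$.
\item[(b)] There is a prior of the form (\ref{prior})--(\ref{weights}), with $\tau>0$ or with $\tau=0$ as desired, which satisfies (\ref{expo})--(\ref{contr}) for all $\theta_0\in\mathbb{R}^n$ with
\[
r(\theta_0)=(1+\delta)\bar R(\hat\theta,\theta_0)+C\{1+d(\theta_0)\}\le C'\{1+\bar R(\hat\theta,\theta_0)\}.
\]
Here $\kappa,C,C'$ depend only on $f$ and $\delta$.
\end{enumerate}
\end{thm}
\begin{proof} Given in the Appendix. \end{proof}

A single prior serves for all $\theta_0$. Hence, if some estimator adapts to a collection of solid sets, however large the collection, then a shrinkage prior adapts to it too, with no logarithmic loss. This goes well beyond the classical complete class theorem, which puts no restriction on the form of the prior. Here the law of the local scales is fixed in advance, and only the law of the set $T$ depends on $\hat\theta$.

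The next theorem identifies the benchmark.

\begin{thm}\label{formula}
For every $n$ and every solid $\Theta\subset\mathbb{R}^n$,
\[
R(\Theta)\asymp J(\Theta).
\]
If $\Theta_n$ are solid and $R(\Theta_n)/\{1+d(\Theta_n)\}\to\infty$, then
\[
R(\Theta_n)\sim J(\Theta_n).
\]
In that case there are continuous priors $\Pi_n$ of the form (\ref{prior})--(\ref{weights}) whose Bayes estimates have maximal risk $(1+o(1))R(\Theta_n)$ over $\Theta_n$ and which satisfy, for every $\eta>0$,
\[
\sup_{\theta_0\in\Theta_n}E_{\theta_0}\Pi_n\big(\|\theta-\theta_0\|^2>(1+\eta)R(\Theta_n)\,\big|\,X\big)\to0 .
\]
\end{thm}
\begin{proof} Given in the Appendix. \end{proof}

The classical bounds place $R(\Theta)$ between a multiple of $d(\Theta)$ and $(2\log n+1)\{1+d(\Theta)\}$. Theorem \ref{formula} locates it in this range, and does so exactly as soon as it is of larger order than $1+d(\Theta)$. By the first assertion, this condition can be checked with $J$ in place of $R$.

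The first assertion also has a geometric form:
\begin{equation}\label{width}
R(\Theta)\asymp\min_{\cS}\Big\{\sup_{\theta\in\Theta}\min_{S\in\cS}\|\theta_{S^c}\|^2+\max_{S\in\cS}|S|+\log|\cS|\Big\},
\end{equation}
where $\cS$ ranges over non-empty families of subsets of $[n]$. For one direction, take $\pi$ uniform on $\cS$. For the other, given $\pi$ with $\sup_\Theta J_\pi=j$, let $\cS$ consist of the sets with $|S|+2\log(1/\pi(S))\le j$; there are at most $e^{j/2}$ of them. \citet{DLM} showed that one coordinate subspace suffices for a quadratically convex set. Formula (\ref{width}) extends their theorem to all solid sets, with a library of subspaces paid for by the logarithm of its size.

For constraints on the support alone, the answer is fully explicit. Given a non-empty family $\cS$ of subsets of $[n]$, let
\[
l_0[\cS]=\{\theta\in\mathbb{R}^n:\ \supp\theta\subset S\text{ for some }S\in\cS\}.
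\]

\begin{thm}\label{kraft}
Let $\delta\in(0,1)$.
\begin{enumerate}
\item[(a)] For any estimator, let $\rho(S)$ be its maximal risk over vectors supported in $S$. Then, with $C$ depending only on $\delta$,
\[
\sum_{S\subset[n]}\exp\Big[-\tfrac12\big\{(1+\delta)\rho(S)+C(1+|S|)\big\}\Big]\le1 .
\]
\item[(b)] Conversely, let $\rho(S)\in[0,\infty]$ be any numbers with $\sum_Se^{-\rho(S)/2}\le1$. Then one prior of the form (\ref{prior})--(\ref{weights}) satisfies (\ref{expo}) with $r(\theta_0)=(1+\delta)\rho(S)+C(1+|S|)$, for every $S$ and every $\theta_0$ supported in $S$. Here $\kappa,C$ depend only on $f$ and $\delta$.
\item[(c)] If $\cS_n$ is any family of sets of size $p_n\ge1$ and $p_n^{-1}\log|\cS_n|\to\infty$, then
\[
R(l_0[\cS_n])\sim2\log|\cS_n| .
\]
\end{enumerate}
\end{thm}
\begin{proof} Given in the Appendix. \end{proof}

Parts (a) and (b) describe all attainable trade-offs between supports. Part (c) says that only the number of supports matters to first order, and not the way they overlap. Taking all sets of size $p_n=o(n)$ recovers the theorem of \citet{DJHS}. Here are three further examples.

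\emph{Sparse groups.} Suppose there are $M$ groups of size $G$, at most $s$ groups are active, and each active group has at most $k$ non-zero entries. Then $|\cS|=\binom Ms\binom Gk^s$ and $p=sk$, so
\[
R\sim2s\log(M/s)+2sk\log(G/k)
\]
whenever $k^{-1}\log(M/s)+\log(G/k)\to\infty$. Rates for doubly sparse classes were obtained by \citet{CZZ}.

\emph{Graphs.} Suppose the support lies in a connected set of $p$ vertices of an arbitrary graph. The minimax risk is asymptotic to twice the logarithm of the number of such sets, whenever that logarithm is of larger order than $p$.

\emph{Bounded signals on a tree.} Consider a tree of depth $p$ in which each vertex at depth $i-1$ has $\Delta_i$ children. Let $\theta_0$ be supported on a path from the root to a leaf, the root excluded, with entries bounded by $\mu$ in modulus. Then
\[
R\sim\min_{0\le k\le p}\Big\{2\sum_{i=1}^k\log\Delta_i+(p-k)\mu^2\Big\}
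\]
whenever the right side is of larger order than $p$. For the upper bound, use Theorem \ref{upper} with $\pi$ uniform on paths of length $k$ from the root. For the lower bound, use Theorem \ref{lower} with $\theta$ equal to $\mu$ on a uniformly chosen full path. If the deepest vertex of $B\subset V$ has depth $k$, then $q(B)=(\Delta_1\cdots\Delta_k)^{-1}$ and $\|\theta_{B^c}\|^2\ge(p-k)\mu^2$.

An exchangeable prior cannot exploit constraints on the support. If the sets in $\cS$ have size $p$, a permutation equivariant estimator has the same maximal risk over $l_0[\cS]$ as over all $p$-sparse vectors. This is why (\ref{prior}) has more than one global scale.

Finally, consider the regression model $Y=W\beta+\epsilon$, where $W$ is a fixed $N\times n$ matrix and $\epsilon\sim N_N(0,I_N)$. Let $P_S$ be the orthogonal projection onto the span of the columns indexed by $S$. Let $R_W(\cS)$ be the minimax value of $E\|\hat\mu-W\beta\|^2$ over $\beta\in l_0[\cS]$.

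\begin{thm}\label{reg}
\leavevmode
\begin{enumerate}
\item[(a)] For every $W$, every code $\pi$ and every $t\in(0,1)$ there is an estimator $\hat\mu$ such that, whenever $Y\sim N_N(\mu,I_N)$,
\[
E\|\hat\mu-\mu\|^2\le\min_S\Big\{\|\mu-P_S\mu\|^2+\frac{2\log(1/\pi(S))+|S|\log(1/t)}{1-t}\Big\}.
\]
\item[(b)] Let $\cS_n$ be as in Theorem \ref{kraft}(c). Then $R_W(\cS_n)\le(2+o(1))\log|\cS_n|$ uniformly in $W$. Moreover, $R_{W_n}(\cS_n)\sim2\log|\cS_n|$ if, for some $\eta_n\to0$ and all $\beta,\beta'\in l_0[\cS_n]$,
\begin{equation}\label{rip}
(1-\eta_n)\|\beta-\beta'\|^2\le\|W_n(\beta-\beta')\|^2\le(1+\eta_n)\|\beta-\beta'\|^2 .
\end{equation}
\end{enumerate}
\end{thm}
\begin{proof} Given in the Appendix. \end{proof}

So for each such family of supports, no design is asymptotically harder than the orthogonal one. For unstructured sparsity and Gaussian designs the exact constant was found by \citet{SC} and \citet{GGWM}. The bound of \citet{LB} for arbitrary designs has $4\log(1/\pi(S))$ as its code length term. The estimator in (a) is an average of Bayes estimates over noise levels, a continuous-time form of the progressive mixture rule \citep{YB,Cat}. We do not claim the bound for the posterior mean under (\ref{prior}).

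\section{Discussion}

For quadratic loss over solid sets, choosing an estimator, a code for the support, or a structured shrinkage prior are equivalent problems, to the accuracy of Theorems \ref{upper} and \ref{main}. This gives one answer to the question of what matters in a shrinkage prior. Once the global scales are allowed to be dependent, any polynomial tail will do, and no pole at the origin is needed. The leading term of the optimal risk is governed by the weights given to sets of coordinates.

The results have three limitations. First, the constant is exact only when the risk dominates $1+d$. Some such condition is unavoidable in Theorem \ref{formula}: for $\Theta=[-1,1]^n$ we have $J(\Theta)=n$, while the estimator $X/2$ has risk at most $n/2$. Second, the prior is explicit once a code is given, but the code in Theorem \ref{main} comes from a minimax theorem. We make no claim that the posterior can be computed efficiently for a general family of supports. Third, the errors are normal with known variance. It would be of interest to know what replaces (\ref{J}) for other error laws and for $l_q$ losses.

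\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{equation}{0}
\subsection{Proofs}

\begin{lem}\label{Q}
The function $Q$ in (\ref{weights}) takes values in $(0,1]$ and satisfies:
\begin{enumerate}
\item[(a)] $2\log(1/Q(T))\le|S|+2\log(1/\pi(S))+2$ for any sets $T\subset S$;
\item[(b)] $Q(T\cup\{i\})\ge Q(T)/(4n)$;
\item[(c)] $\sum_{U\subset T^c}(\alpha/2)^{|U|}Q(T\cup U)\le Q(T)^{1-\alpha}$ for $0<\alpha<1$.
\end{enumerate}
\end{lem}
\begin{proof}
Positivity holds because $P(S'=[n])>0$, and (a) because $P(S'=\emptyset)\ge e^{-1}$. Given $i\in S'$, the set $S^+$ has the unconditional law of $S^+\cup\{i\}$. Hence $Q(T\cup\{i\})\ge e^{-1/2}Q(T)/(n+1)$, which gives (b). The sum in (c) equals
\[
E\big[e^{-|S^+|/2}(1+\alpha/2)^{|S^+\setminus T|}1\{T\subset S^+\}\big]
\le E\big[\big(e^{-|S^+|/2}1\{T\subset S^+\}\big)^{1-\alpha}\big],
\]
and Jensen's inequality finishes the proof.
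\end{proof}

Let $G_\tau$ be the law of $\tau\lambda_1Z$, with $Z$ an independent standard normal variable, and let $g$ be the density of $G_1$. Put $\psi=g*\phi$, $\ell=\psi/\phi$ and
\[
H_\tau(x,t)=\int e^{\kappa(u-t)^2}\phi(x-u)\,G_\tau(du).
\]

\begin{lem}\label{onedim}
Let $\gamma,\kappa\in(0,1/8]$ and $\eta\in(0,1/2]$. For all real $x,t$:
\begin{enumerate}
\item[(a)] $(1-\gamma)x^2/2-C\le\log\ell(x)\le x^2/2$, where $C=C(f,\gamma)$;
\item[(b)] $H_1(x,t)\le C_1e^{2\kappa(x-t)^2}\psi(x)$, where $C_1=C_1(f)\ge1$;
\item[(c)] if $0\le\tau\le cn^{-2-2/a}$, for a suitable $c=c(f,\gamma,\eta)>0$, then
\begin{gather*}
H_\tau(x,t)\le e^{1/n}e^{\kappa(1+\gamma)t^2}\phi(x)+\eta n^{-2}e^{2\kappa(x-t)^2}\psi(x),\\
\int\phi(x-u)\,G_\tau(du)\ge e^{-1/n}\phi(x).
\end{gather*}
\end{enumerate}
\end{lem}
\begin{proof}
We have $g(u)=\int_0^\infty(2\pi s)^{-1/2}e^{-u^2/(2s)}s^{-a-1}L(s)\,ds$. Since $L$ is bounded, $g(u)\le C|u|^{-1-2a}$. Choose $s_0\ge1$ beyond which $L$ is bounded away from zero. Restricting the integral to $s_0+u^2\le s\le2(s_0+u^2)$ gives $g(u)\ge c(1+|u|)^{-1-2a}$. Consequently
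\[
\psi(x)\ge c(1+|x|)^{-1-2a},\qquad \int e^{-(x-u)^2/4}g(u)\,du\le C(1+|x|)^{-1-2a},
\]
the second bound following by splitting at $|u|=|x|/2$ when $|x|\ge1$. Together with $\psi\le\phi(0)$, the first bound gives (a). Part (b) follows from both bounds and
\begin{equation}\label{kernel}
e^{\kappa(u-t)^2}\phi(x-u)\le e^{2\kappa(x-t)^2}e^{-(x-u)^2/4}.
\end{equation}

Part (c) is trivial for $\tau=0$, so let $\tau>0$. Take $x_0=Cn\ge2$ with $C$ so large that $e^{-x^2/16}\le\eta\psi(x)/(2n^2)$ for $|x|>x_0$. Take $h=c'n^{-2}\le1$ with $c'$ so small that $hx_0+h^2/\gamma\le1/n$. For $|u|>h$, the density of $G_\tau$ satisfies
\begin{equation}\label{tail}
\tau^{-1}g(u/\tau)\le C\tau^{2a}h^{-1-2a}g(u)\le\frac{\eta}{2C_1n^2}\,g(u),
\end{equation}
provided $c$ is small enough. By (b), the range $|u|>h$ contributes to $H_\tau(x,t)$ at most half of the second term in (c). If $|x|>x_0$, the range $|u|\le h$ contributes at most the other half, by (\ref{kernel}). If $|x|\le x_0$, it contributes at most the first term, since
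\[
\kappa(u-t)^2\le\kappa(1+\gamma)t^2+h^2/\gamma,\qquad \phi(x-u)\le e^{hx_0}\phi(x).
\]
Finally, by symmetry of $G_\tau$ and (\ref{tail}),
\[
\int\frac{\phi(x-u)}{\phi(x)}\,G_\tau(du)=\int\cosh(xu)e^{-u^2/2}\,G_\tau(du)\ge e^{-h^2/2}\Big(1-\frac\eta{2n^2}\Big)\ge e^{-1/n}.\qedhere
\]
\end{proof}

\paragraph{Proof of Theorem \ref{upper}}
\begin{proof}
Put
\[
\alpha=\frac\gamma{16},\qquad \kappa=\frac{\alpha(1-2\gamma)}{2(1+\gamma)},\qquad C_2=C_1+1,
\]
so that $2\kappa\le\alpha$. Choose $b\in(0,1]$ with $C_2(8b/\gamma)^{1/2}\le\alpha/2$, and take $c$ from Lemma \ref{onedim}(c) with $\eta=b/16$. Define
\[
\ell_T=\prod_{i\in T}\ell(X_i),\qquad p_T=\frac{w(T)\ell_T}{\sum_{T'}w(T')\ell_{T'}} .
\]

\emph{Reduction to a sum over sets.} The posterior integral in (\ref{expo}) is a ratio. By Lemma \ref{onedim}(c), its denominator is at least $e^{-1}\prod_i\phi(X_i)\sum_Tw(T)\ell_T$. Its numerator is
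\[
\sum_{T'}w(T')\prod_{i\in T'}H_1(X_i,\theta_{0i})\prod_{i\notin T'}H_\tau(X_i,\theta_{0i}).
\]
Insert the bounds of Lemma \ref{onedim}(b),(c), expand the second product, and collect terms according to the set $T\supset T'$ of indices that carry a factor $\psi$. Lemma \ref{Q}(b) gives $w(T')\le w(T)(16n^2/b)^{|T\setminus T'|}$, whence
\[
\sum_{T'\subset T}w(T')C_1^{|T'|}(\eta n^{-2})^{|T\setminus T'|}\le C_2^{|T|}w(T).
\]
Therefore
\begin{equation}\label{sum}
\int e^{\kappa\|\theta-\theta_0\|^2}d\Pi(\theta|X)
\le e^2\sum_Tp_T\,C_2^{|T|}\exp\Big\{\alpha\|\epsilon_T\|^2+\frac{\alpha(1-2\gamma)}2\|\theta_{0,T^c}\|^2\Big\}.
\end{equation}

Let $V=\{i:|\theta_{0i}|\ge1\}$, so that $d:=d(\theta_0)=|V|+\|\theta_{0,V^c}\|^2$. Let $S$ attain $J:=J_\pi(\theta_0)$ and put $A_0=S\cap V$. For a given $T$, write $A=T\cap V$, $U=T\setminus V$ and
\[
r_1=\frac{w(T)\ell_T}{w(A)\ell_A},\qquad r_2=\frac{w(A)\ell_A}{w(A_0)\ell_{A_0}} .
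\]
Then $p_T\le\min(1,r_1,r_1r_2)$. A weighted geometric mean of these three bounds gives
\begin{equation}\label{geo}
p_T\le r_1^{1/(1+\gamma)}r_2^{\alpha}.
\end{equation}

\emph{Small means.} Use Lemma \ref{onedim}(a) and $X_i^2\le(1+\gamma/2)\epsilon_i^2+(1+2/\gamma)\theta_{0i}^2$. Since $(1+\gamma/2)/(1+\gamma)\le1-\gamma/4$,
\begin{equation}\label{r1}
r_1^{1/(1+\gamma)}\le\frac{Q(A\cup U)}{Q(A)}\,b^{|U|/2}\exp\Big\{\Big(\frac12-\frac\gamma8\Big)\|\epsilon_U\|^2+\frac{2d}\gamma\Big\}.
\end{equation}

\emph{Large means.} Lemma \ref{onedim}(a) also gives
\[
\frac{1-2\gamma}2\theta_{0i}^2-\frac{\epsilon_i^2}\gamma-C\le\log\ell(X_i)\le\frac{1+\gamma}2\theta_{0i}^2+\frac{\epsilon_i^2}\gamma .
\]
We have $\ell_A/\ell_{A_0}=\ell_{V\setminus A_0}/\ell_{V\setminus A}$ and $Q(A)^{1+\gamma}\le Q(A)$. By Lemma \ref{Q}(a),
\[
\|\theta_{0,V\setminus A_0}\|^2+2\log(1/Q(A_0))\le J+2 .
\]
Hence
\begin{equation}\label{r2}
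r_2\le Q(A)\exp\Big\{\frac{1+\gamma}2J-\frac{1-2\gamma}2\|\theta_{0,V\setminus A}\|^2+\frac2\gamma\|\epsilon_V\|^2+C(1+d)\Big\}.
\end{equation}

\emph{Summation.} Substitute (\ref{geo})--(\ref{r2}) into (\ref{sum}). As $\|\theta_{0,T^c}\|^2\le\|\theta_{0,V\setminus A}\|^2+d$, the terms in $\|\theta_{0,V\setminus A}\|^2$ cancel. Also $2\alpha/\gamma+\alpha\le1/4$. So the summand indexed by $T=A\cup U$ is at most
\[
e^{\alpha(1+\gamma)J/2+C(1+d)}\,e^{\|\epsilon_V\|^2/4}\,Q(A)^{\alpha-1}Q(A\cup U)\prod_{i\in U}\Big(C_2b^{1/2}e^{(1/2-\gamma/16)\epsilon_i^2}\Big).
\]
The random factors are independent. We have $Ee^{\|\epsilon_V\|^2/4}=2^{|V|/2}$, and each factor of the product has mean $C_2(8b/\gamma)^{1/2}\le\alpha/2$. By Lemma \ref{Q}(c), the sum over $U$ of $(\alpha/2)^{|U|}Q(A)^{\alpha-1}Q(A\cup U)$ is at most one. There are $2^{|V|}\le2^d$ choices of $A$. The left side of (\ref{expo}) is thus at most
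\[
\exp\{\alpha(1+\gamma)J/2+C(1+d)\}.
\]
It remains to note that $\alpha(1+\gamma)/2=\kappa(1+\gamma)^2/(1-2\gamma)\le\kappa(1+8\gamma)=\kappa(1+\delta)$.
\end{proof}

The next lemma constructs the least favourable amplitudes. They use almost all of the energy $\Lambda(\theta)$. Yet, up to the error $\Xi$, no subset of the support carries more energy than twice the information needed to specify it.

\begin{lem}\label{spread}
In the setting of Theorem \ref{lower} there are a random vector $v\preceq\theta$ and a random variable $\Xi$, both finitely valued, such that $E\Xi\le p\log(4m)$ and, almost surely,
\begin{align}
\|v\|^2&\ge(1-1/m)\Lambda(\theta),\label{energy}\\
q(A)\,e^{\|v_A\|^2/2}&\le e^{\Xi}\qquad\text{for all }A\subset V.\label{sp}
\end{align}
\end{lem}
\begin{proof}
Given $\theta$, let $(\xi_1,\dots,\xi_p)$ be a uniformly random ordering of $V$. For $K\subset[p]$ write $q(\xi_K)=q(\{\xi_k:k\in K\})$. For a permutation $\sigma$ of $[p]$, define non-negative weights by
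\[
\omega^\sigma_{\sigma(k)}=\log\frac{q(\{\xi_{\sigma(1)},\dots,\xi_{\sigma(k-1)}\})}{q(\{\xi_{\sigma(1)},\dots,\xi_{\sigma(k)}\})},\qquad k\in[p],
\]
and write $\omega(K)=\sum_{k\in K}\omega_k$. If $K$ is an initial segment of the order $\sigma(1),\dots,\sigma(p)$, the sum telescopes:
\begin{equation}\label{tele}
\omega^\sigma(K)=\log(1/q(\xi_K)).
\end{equation}

\emph{Step 1.} We claim that for every fixed $\sigma$ and every fixed $K\subset[p]$,
\begin{equation}\label{chain}
E\big[q(\xi_K)e^{\omega^\sigma(K)}\big]\le\binom p{|K|}.
\end{equation}
The $\xi_k$ are exchangeable, so we may take $\sigma$ to be the identity and omit it. Let $P_k(\cdot\,|\,i_1,\dots,i_{k-1})$ be the conditional law of $\xi_k$ given its predecessors, chosen arbitrarily after histories of probability zero. At any sequence $i=(i_1,\dots,i_p)$ of positive probability,
\[
P_k(i_k|i_1,\dots,i_{k-1})=\frac{e^{-\omega_k}}{p-k+1},\qquad
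P(\xi_k=i_k,\ k\in K)=\frac{(p-|K|)!}{p!}\,q(i_K).
\]
Since $\prod_{k\in K}(p-k+1)\ge|K|!$, it follows that
\[
q(i_K)e^{\omega(K)}\le\binom p{|K|}\frac{P(\xi_k=i_k,\ k\in K)}{\prod_{k\in K}P_k(i_k|i_1,\dots,i_{k-1})} .
\]
Multiply by $P(\xi=i)=\prod_kP_k(i_k|i_1,\dots,i_{k-1})$ and sum. The left side of (\ref{chain}) is at most
\[
\binom p{|K|}\sum_{i\in[n]^p}P(\xi_k=i_k,\ k\in K)\prod_{k\notin K}P_k(i_k|i_1,\dots,i_{k-1}).
\]
Hold $(i_k)_{k\in K}$ fixed and sum over the other indices, from the last to the first. Each of these sums equals one, and so does the remaining sum over $(i_k)_{k\in K}$. This proves (\ref{chain}).

\emph{Step 2.} Each map $\chi:[p]\to[m]$ determines a permutation, which lists $[p]$ in increasing order of $\chi$ with ties broken by index. Let $\Sigma$ be the set of these permutations, so that $|\Sigma|\le m^p$. Define
\[
\Xi=\log\sum_{\sigma\in\Sigma}\sum_{K\subset[p]}q(\xi_K)e^{\omega^\sigma(K)} .
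\]
By (\ref{chain}), $Ee^\Xi\le(4m)^p$, and hence $E\Xi\le p\log(4m)$. Let $\Omega$ be the convex hull of $\{\omega^\sigma:\sigma\in\Sigma\}$. The linear inequalities
\begin{equation}\label{hull}
\omega(K)\le\Xi+\log(1/q(\xi_K)),\qquad K\subset[p],
\end{equation}
hold for each of these $\omega^\sigma$, and therefore throughout $\Omega$.

\emph{Step 3.} Fix a value of $(\theta,\xi)$ and let $y_k=\theta_{\xi_k}^2$. By von Neumann's minimax theorem,
\begin{equation}\label{dual}
\max_{\omega\in\Omega}\sum_k\min(y_k,2\omega_k)=\min_{x\in[0,1]^p}\max_{\omega\in\Omega}\sum_k\{(1-x_k)y_k+2x_k\omega_k\}.
\end{equation}
Given $x$, let $K_j=\{k:x_k>j/m\}$ for $1\le j\le m-1$. These sets are nested. They are all initial segments of the permutation $\sigma\in\Sigma$ determined by $\chi(k)=1+\#\{j:k\notin K_j\}$. Moreover,
\[
mx_k\ge\#\{j:k\in K_j\},\qquad m(1-x_k)\ge\#\{j:k\notin K_j\}.
\]
Using (\ref{tele}), we obtain
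\[
\sum_k\{(1-x_k)y_k+2x_k\omega^\sigma_k\}
\ge\frac1m\sum_{j=1}^{m-1}\Big\{\sum_{k\notin K_j}y_k+2\log\frac1{q(\xi_{K_j})}\Big\}
\ge\frac{m-1}m\Lambda(\theta).
\]
Now take $\omega$ attaining the left side of (\ref{dual}). Put $v_{\xi_k}=\min(y_k,2\omega_k)^{1/2}$, and $v_i=0$ for $i\notin V$. Then $v\preceq\theta$, the last display gives (\ref{energy}), and (\ref{hull}) gives (\ref{sp}).
\end{proof}

For a finitely valued random vector $\mu$, let $I(\mu)$ be the mutual information between $\mu$ and $\mu+Z$, and let $\mmse_\mu(s)=E\|\mu-E(\mu\,|\sqrt s\mu+Z)\|^2$. The function $\mmse_\mu$ is non-increasing and is at most $E\|\mu\|^2$. We use the identity of \citet{GSV}:
\begin{equation}\label{immse}
2I(\sqrt t\,\mu)=\int_0^t\mmse_\mu(s)\,ds,\qquad t\ge0 .
\end{equation}

\begin{lem}\label{nothing}
Let $m\ge2$ and $t=1-1/m$.
\begin{enumerate}
\item[(a)] Every finitely valued $\mu$ satisfies $\BR(\sqrt t\,\mu)\ge tm\{2I(\mu)-tE\|\mu\|^2\}$.
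\item[(b)] For $v$ as in Lemma \ref{spread} and $D=E\|v\|^2$, we have $m\{2I(v)-tD\}\ge tD-3m^3p$.
\end{enumerate}
\end{lem}
\begin{proof}
By (\ref{immse}) and monotonicity, $2I(\mu)\le tE\|\mu\|^2+\mmse_\mu(t)/m$. Since $\BR(\sqrt t\,\mu)=t\,\mmse_\mu(t)$, this proves (a).

For (b), let $Y=v+Z$, let $(V',v')$ be an independent copy of $(V,v)$, and put
\[
\mathcal L(y)=E\exp\{\langle v',y\rangle-\|v'\|^2/2\}.
\]
This is the density of $Y$ with respect to $N_n(0,I_n)$, so $I(v)=D/2-E\log\mathcal L(Y)$.

Condition on $(V,v,\Xi,Z_V)$ and average $\mathcal L(Y)$ over $Z_{V^c}$. The factor $\exp(v_i'Y_i-v_i'^2/2)$ has mean one if $i\notin V$. It equals one if $i\in V\setminus V'$, and is at most $e^{Y_i^2/2}$ if $i\in V\cap V'$. For a given $V$, the event $V\cap V'=A$ has probability at most $q(A)$. By (\ref{sp}), the conditional mean of $\mathcal L(Y)$ is therefore at most
\[
\sum_{A\subset V}q(A)e^{\|Y_A\|^2/2}\le2^pe^\Xi\exp\Big\{\sum_{i\in V}\big(|v_iZ_i|+Z_i^2/2\big)\Big\}.
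\]
The inequalities of Jensen and Cauchy--Schwarz give
\[
E\log\mathcal L(Y)\le p\log(8m)+\sqrt{pD}+p/2 .
\]
Hence
\[
m\{2I(v)-tD\}\ge D-2m\sqrt{pD}-mp\{1+2\log(8m)\}.
\]
Now use $2m\sqrt{pD}\le D/m+m^3p$ and $1+2\log(8m)\le2m^2$.
\end{proof}

\paragraph{Proof of Theorem \ref{lower}}
\begin{proof}
Take $u=\sqrt t\,v$ with $t=1-1/m$. Lemma \ref{nothing} gives $\BR(u)\ge t^2D-3m^3p$, and (\ref{energy}) gives $D\ge tE\Lambda(\theta)$.
\end{proof}

\begin{lem}\label{box}
Every estimator satisfies $\bar R(\hat\theta,\theta)\ge d(\theta)/e$ for all $\theta$.
\end{lem}
\begin{proof}
This is the usual hyperrectangle bound \citep{DLM}. Let the coordinates of $u$ be $\pm t_i$ with independent fair signs, where $t_i=\min(|\theta_i|,1)$. Then $u\preceq\theta$. By Jensen's inequality, coordinate $i$ has Bayes risk
\[
t_i^2e^{-t_i^2/2}\int\frac{\phi(x)}{\cosh(t_ix)}\,dx\ge t_i^2e^{-t_i^2}\ge t_i^2/e .\qedhere
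\]
\end{proof}

\paragraph{Proof of Theorem \ref{main}}
\begin{proof}
Write $\bar R(\theta)=\bar R(\hat\theta,\theta)$, and choose $m$ with $(1-1/m)^{-3}\le1+\delta$. Fix $p\in[n]$. Let $\Theta_p$ be the set of vectors with exactly $p$ non-zero entries and $\bar R(\theta)<\infty$. We construct a code $\pi_p$ for $\Theta_p$; if $\Theta_p$ is empty, any code will do.

Let $\mathcal P$ be the compact convex set of codes that give mass at least $2^{-n-1}$ to every subset. For $\pi\in\mathcal P$ and $\theta\in\Theta_p$, put
\[
F(\pi,\theta)=-2\log\sum_{B\subset\supp\theta}\pi(B)e^{-\|\theta_{B^c}\|^2/2}.
\]
This function is finite, continuous and convex in $\pi$.

Let $\theta$ have a finitely supported law $\nu$ on $\Theta_p$, and take $q,\Lambda,u$ from Theorem \ref{lower}. Since $u\preceq\theta$, we have $\BR(u)\le E_\nu\bar R(\theta)$. Thus
\[
E_\nu\Lambda(\theta)\le(1+\delta)E_\nu\bar R(\theta)+6m^3p .
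\]
Because $\sum_Bq(B)=2^p$, the code $\pi(B)=2^{-p-1}q(B)+2^{-n-1}$ lies in $\mathcal P$. It satisfies $F(\pi,\theta)\le\Lambda(\theta)+2(p+1)\log2$ almost surely. We conclude that
\[
\sup_\nu\min_{\pi\in\mathcal P}E_\nu\{F(\pi,\theta)-(1+\delta)\bar R(\theta)\}\le Cp .
\]
The expectation is continuous and convex in $\pi$ on a compact convex set, and affine in $\nu$ on a convex set. Under these conditions the minimax theorem of \citet{Fan} allows the supremum and the minimum to be interchanged. So there is $\pi_p\in\mathcal P$ with $F(\pi_p,\theta)\le(1+\delta)\bar R(\theta)+Cp$ for all $\theta\in\Theta_p$. The sum defining $F$ has $2^p$ terms, and therefore
\begin{equation}\label{fixedp}
\min_{B\subset\supp\theta}\Big\{\|\theta_{B^c}\|^2+2\log\frac1{\pi_p(B)}\Big\}\le(1+\delta)\bar R(\theta)+Cp,\qquad\theta\in\Theta_p .
\end{equation}
This also holds for $p=0$, with $\pi_0$ the point mass at $\emptyset$.

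Let $\pi$ be any code with $\pi\ge\sum_{p=0}^n2^{-p-1}\pi_p$. Given $\theta_0$ with $\bar R(\theta_0)<\infty$, obtain $\theta$ from it by replacing the entries of modulus less than one by zero, and let $p=|\supp\theta|$. Then $\bar R(\theta)\le\bar R(\theta_0)$ and $p+\|\theta_0-\theta\|^2=d(\theta_0)$. Using the minimizer in (\ref{fixedp}) as $S$ in (\ref{J}) gives
\[
J_\pi(\theta_0)\le(1+\delta)\bar R(\theta_0)+Cp+2(p+1)\log2+d(\theta_0).
\]
This proves (a). For (b), apply (a) and Theorem \ref{upper}, both with $\delta/3$ in place of $\delta$. The final inequality in (b) follows from Lemma \ref{box}.
\end{proof}

\paragraph{Proof of Theorem \ref{formula}}
\begin{proof}
Write $R,J,d$ for $R(\Theta),J(\Theta),d(\Theta)$. Since $\Theta$ is solid, $\sup_{\theta\in\Theta}\bar R(\hat\theta,\theta)$ is the maximal risk of $\hat\theta$ over $\Theta$. So (\ref{mse}) and Theorem \ref{main}(a) give, for each $\delta\in(0,1)$,
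\begin{equation}\label{sandwich}
R\le(1+\delta)J+C_\delta(1+d),\qquad J\le(1+\delta)R+C_\delta(1+d).
\end{equation}
Taking $f$ to be the horseshoe density makes $C_\delta$ depend on $\delta$ alone. Also $d\le J$, and $d\le eR$ by Lemma \ref{box}. If $d\ge1$, these facts give $R\asymp J$. If $d<1$, then $\|\theta\|^2=d(\theta)$ on $\Theta$. The zero estimator and the point mass at $\emptyset$ then give $R\le d$ and $J\le d$, so again $R\asymp J$.

If $R/(1+d)\to\infty$, then (\ref{sandwich}) yields $R\sim J$. Choose codes $\pi_n$ with $\sup_{\Theta_n}J_{\pi_n}\le J(\Theta_n)+1$. Apply Theorem \ref{upper} with $\delta_n\to0$ so slowly that its constants satisfy $C\{1+d(\Theta_n)\}+1/\kappa=o(R(\Theta_n))$. The remaining assertions follow from (\ref{mse}) and (\ref{contr}).
\end{proof}

\paragraph{Proof of Theorem \ref{kraft}}
\begin{proof}
(a) Take $\pi$ and $C$ from Theorem \ref{main}(a), and put $\rho'(S)=(1+\delta)\rho(S)+C(1+|S|)$. Suppose $\rho'(S)$ is finite. Let $\theta_0$ equal $t$ on $S$ and zero elsewhere, with $t^2>\rho'(S)$. Then $J_\pi(\theta_0)\le\rho'(S)$, so the set attaining $J_\pi(\theta_0)$ contains $S$. Hence $e^{-\rho'(S)/2}\le\sum_{B\supset S}\pi(B)e^{-|B|/2}$, and this is also true when $\rho'(S)=\infty$. It follows that
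\[
\sum_S2^{-|S|}e^{-\rho'(S)/2}\le\sum_B\pi(B)e^{-|B|/2}(3/2)^{|B|}\le1 .
\]
Increasing $C$ by $2\log2$ proves (a).

(b) Take a code $\pi\ge e^{-\rho/2}$. If $\theta_0$ is supported in $S$, then $J_\pi(\theta_0)\le\rho(S)+|S|$ and $d(\theta_0)\le|S|$. Now apply Theorem \ref{upper}.

(c) Restricting the sum in (a) to $\cS_n$ gives $(1+\delta)R(l_0[\cS_n])\ge2\log|\cS_n|-C(1+p_n)$. For the upper bound, use (b) with $\rho=2\log|\cS_n|$ on $\cS_n$ and $\rho=\infty$ elsewhere. Let $n\to\infty$ and then $\delta\to0$.
\end{proof}

\paragraph{Proof of Theorem \ref{reg}}
\begin{proof}
(a) Add an independent standard Brownian bridge to the path $s\mapsto sY$. This produces a process $Y_s=s\mu+B_s$, $0\le s\le1$, where $B$ is a standard Brownian motion in $\mathbb{R}^N$. Given $Y_t$, consider the prior
\[
\nu=\sum_S\pi(S)\,N_N(P_SY_t/t,\ P_S/t).
\]
For $t\le s\le1$, let $\hat\mu_s$ be the posterior mean under $\nu$ based on $Y_s-Y_t$. Define
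\[
\hat\mu=E\Big[\frac1{1-t}\int_t^1\hat\mu_s\,ds\ \Big|\ Y\Big],
\]
where the expectation is over the bridge. Put
\[
M_s=\int\exp\big\{\langle\mu'-\mu,B_s-B_t\rangle-(s-t)\|\mu'-\mu\|^2/2\big\}\,\nu(d\mu').
\]
It\^o's formula gives $d\log M_s=\langle\hat\mu_s-\mu,dB_s\rangle-\frac12\|\hat\mu_s-\mu\|^2ds$. As $\nu$ is a finite mixture of normal laws, $\hat\mu_s$ grows at most linearly in $(Y_t,Y_s)$, so the stochastic integral has mean zero. By Jensen's inequality,
\[
(1-t)E\|\hat\mu-\mu\|^2\le\int_t^1E\|\hat\mu_s-\mu\|^2ds=-2E\log M_1 .
\]
Given $Y_t$, the mean of $-\log M_1$ is the Kullback--Leibler divergence of $N_N(\mu,I_N/(1-t))$ from the mixture
\[
\sum_S\pi(S)\,N_N\big(P_SY_t/t,\ I_N/(1-t)+P_S/t\big).
\]
Bound the mixture density from below by its term indexed by $S$, and let $k\le|S|$ be the rank of $P_S$. Twice the divergence is then at most
\[
2\log\frac1{\pi(S)}+k\Big(t-1+\log\frac1t\Big)+t(1-t)\|P_S(Y_t/t-\mu)\|^2+(1-t)\|\mu-P_S\mu\|^2 .
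\]
The third term has mean $k(1-t)$, and (a) follows.

(b) The upper bound follows from (a), with $\pi$ uniform on $\cS_n$ and $t=p_n/\log|\cS_n|$.

For the lower bound, let $V$ be uniform on $\cS_n$, and let $\theta$ equal $(2\log|\cS_n|)^{1/2}$ on $V$ and zero elsewhere. Then $\Lambda(\theta)=2\log|\cS_n|$. Fix $m\ge2$, now put $t=1-1/m$, and take $v$ from Lemma \ref{spread}, so that $D=E\|v\|^2\ge2t\log|\cS_n|$. Let $\mu=(1-\eta_n)^{-1/2}W_nv$. By (\ref{rip}), the map $v\mapsto\mu$ does not decrease distances, and $E\|\mu\|^2\le(1+3\eta_n)D$ once $\eta_n\le1/3$.

Such a map cannot decrease mutual information, so $I(\mu)\ge I(v)$. This is known \citep{AL}, and we include the short argument. Let $i(s)$ be the mutual information between $v$ and the pair $(\sqrt s\,\mu+Z_1,\ \sqrt{1-s}\,v+Z_2)$, with independent standard normal $Z_1,Z_2$. Apply (\ref{immse}) to each of the two observations, conditionally on the other. This gives
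\[
i'(s)=\tfrac14E\{\|\mu-\mu'\|^2-\|v-v'\|^2\}\ge0,\qquad 0<s<1,
\]
where $(v',\mu')$ is a conditionally independent draw from the posterior given the pair. Hence $I(\mu)=i(1)\ge i(0)=I(v)$.

The vector $\sqrt t\,\mu$ has the form $W_n\beta$ with $\beta\in l_0[\cS_n]$. Both parts of Lemma \ref{nothing} therefore give
\[
R_{W_n}(\cS_n)\ge\BR(\sqrt t\,\mu)\ge t\{(t-3m\eta_n)D-3m^3p_n\}.
\]
Divide by $2\log|\cS_n|$, let $n\to\infty$, and then let $m\to\infty$.
\end{proof}

\end{document}
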